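# Reshuffling spins at random times: When the Ising transition turns intermittent

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gradually reshuffled Ising model with Glauber dynamics is analyzed rigorously on the infinite square lattice. For total reshuffling, $p=1$, the Curie temperature is the root of an explicit algebraic equation, $T_C\approx3.037\ [J/k_B]$. The magnetization exponent is $\beta=1/2$, not the reported $0.31$. For every $0<p<1$ the model orders at low temperature, but with neither the Ising nor the mean-field exponent. When the transition is continuous, all moments of the magnetization vanish like one Lyapunov exponent and Binder's cumulant diverges. Continuity is proved for $p\ge4/5$. For smaller $p$ the only alternative is a jump below Onsager's temperature. For $p<1$ close to 1 we obtain $\beta=1$.

## 1 Introduction

Many models of opinion dynamics alternate local updates with a reshuffling of the agents. Whether this amounts to a mean-field treatment has long been debated [1–4].

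Sousa, Malarz and Galam [1] tested the question on the square lattice Ising model, permuting all spins with probability $p$ before each Monte Carlo step. They called this the gradually reshuffled Ising model (GRIM). At $p=1$ their simulations gave $T_C\approx3.03$ and $\beta\approx0.31$, while Galam's unifying scheme [2] gave $T_C\approx3.09$. They left the discrepancy unexplained. They also asked whether reshuffling creates a new universality class, and at which $p$ the crossover takes place.

The value $3.09$ reappears in [3] and is also that of effective-field theory [5]. Galam [4] recently stressed that reshuffling closes the equation for the magnetization exactly when disjoint groups are updated. Stirring by pair exchanges is known to produce mean-field equations [6]. In the GRIM, however, the updated neighborhoods overlap, and correlations grow between reshufflings. We know of no earlier exact treatment.

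In this work we reduce the GRIM to a random iteration of maps of an interval. At $p=1$ there is one map, and its slope at the origin is computed exactly. For $p<1$ the random waiting times act as multiplicative noise. The resulting behavior is known as on–off intermittency [7] or infinite-noise criticality [8]. Linear scaling of all moments was derived for such systems in [7,8], and a mean-field Ising model with random temperature was studied in [9]. The Lyapunov criterion for random interval maps goes back to works such as [10]. Our contribution is to derive this behavior from the lattice model itself, at fixed temperature.

## 2 The model in the thermodynamic limit

Set $J=k_B=1$, $K=1/T$ and $x=\tanh2K$. Onsager's temperature $T_O\approx2.27$ corresponds to $x=1/\sqrt2$.

We use the Glauber dynamics of [1] on an $L\times L$ torus, starting with all spins up. In each step the spins are first permuted uniformly with probability $p$. They are then updated in typewriter order. An updated spin with neighbors $s_1,\dots,s_4$ has mean
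$$\Phi=\tanh\Big(K\sum_i s_i\Big)=A\sum_i s_i-b\sum_{i<j<k}s_is_js_k,\tag{1}$$
where
$$A=\frac{x(2+x^2)}{4(1+x^2)},\qquad b=\frac{x^3}{4(1+x^2)}.$$
Raising one neighbor increases the probability of $+1$ by an amount between $\gamma_-=A-3b>0$ and $\gamma_+=A+b=x/2$. Put $\rho_\pm=2\gamma_\pm/(1-2\gamma_\pm)$, and note that $\rho_-<1$.

Throughout, $L\to\infty$ is taken before the long-time limit. Constants may depend on $p$ and are locally uniform in $T$.

**Sweeps of the infinite lattice.** Consider nodes $v=(z,n)$ with $z\in\mathbb Z^2$ and level $n\ge0$. For $n\ge1$ the four *parents* of $v$ are $(z-\mathbf e_i,n)$ and $(z+\mathbf e_i,n-1)$, $i=1,2$. Each parent lowers the *height* $z_1+z_2+2n$ by one. The spins of level 0 are independent with mean $m$. At higher levels, $\sigma(v)=+1$ exactly when $\xi_v\le\Phi(\text{parents})$, with independent $\xi_v$ uniform on $[-1,1]$.

To construct $\sigma(v)$, freeze to $\pm1$ all nodes at least $r$ below $v$ in height, and call the result $f_r^\pm$. Given the lower heights, the two versions disagree at a node with probability at most $\gamma_+$ times the number of disagreeing parents. Counting paths of $r$ steps, of which at most $n$ lower the level, gives
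$$P(f_r^+\ne f_r^-)\le x^r\sum_{j\le n}\binom rj\le \theta^{-n}\big[x(1+\theta)\big]^r .\tag{2}$$
Here $\theta\in(0,1)$ is chosen with $x(1+\theta)<1$. The monotone sequences $f_r^\pm$ therefore have a common limit $\sigma(v)$. Define
$$F_n(m)=E\,\sigma(z,n),\qquad\lambda_n=F_n'(0),\qquad\ell_n=\ln\lambda_n .$$

**Lemma 1.**

(a) $F_n$ is odd, increasing and continuous in $(m,T)$. For $m\ge0$ we have $\rho_-^nm\le F_n(m)\le\rho_+^nm$. Also $\lambda_n\ge\rho_-\lambda_{n-1}$.

(b) $F_n$ is smooth in $(m,T)$ for $|m|<1$. We have $|F_n''(m)|\le Cn^6$ for $|m|\le\frac12$, and $|\partial_T^k\ell_n|\le C_kn^{3k}$ for $k\ge1$.

(c) $F_n(1)\to0$ for $T\ge T_O$, and $\lambda_n\to0$ for $T>T_O$.

*Proof.* (a) Oddness follows from symmetry and continuity from (2). Couple two initial means monotonically, and let $d_n$ be the disagreement probability at level $n$. Then
$$2\gamma_-(d_n+d_{n-1})\le d_n\le2\gamma_+(d_n+d_{n-1}),$$
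which gives the rest.

(b) Each $\xi_v$ matters only through the interval, among the six cut out by the values of $\Phi$, in which it falls. These intervals have smooth positive probabilities. So if $g$ depends on $N$ such variables and initial spins, derivatives of $Eg$ of order $k$ are at most $C_kN^kE|g|$. For $f_r^+$ we have $N=O(r^3)$. Write
$$F_n=Ef_r^++\sum_{j\ge r}E(f_{j+1}^+-f_j^+).$$
By (2), the series converges with all its derivatives. For $r=C'n$ with $C'$ large, its derivatives up to any fixed order are at most $\rho_-^n\le\lambda_n$. This gives smoothness and the bound on $F_n''$.

By Russo's formula $\partial_mEf_r^+=ED_r$, where $D_r\ge0$ counts the initial spins that are pivotal for $f_r^+$. At $m=0$ we have $ED_r\le2\lambda_n$. Hence $|\partial_T^k\lambda_n|\le C_kn^{3k}\lambda_n$, and the bound on $\ell_n$ follows.

(c) We use two published results.

- Starting from all spins up, deleting heat-bath updates stochastically increases the configuration [11].
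- The magnetization $m^+(t)$ of continuous-time heat-bath dynamics on $\mathbb Z^2$, started from all spins up, tends to zero for $T\ge T_O$ [12]. It does so exponentially for $T>T_O$ [13].

Run the continuous-time dynamics up to $t=n/20$ in a box with plus boundary. A *chain* is a time-ordered sequence of updates that ends at the origin, with consecutive updates at equal or adjacent sites. Only updates in chains affect the origin. A chain of $n+1$ updates exists with probability at most $(5t)^{n+1}/(n+1)!\le(e/4)^{n+1}$.

If none exists, rank each relevant update by the longest chain starting from it. Updates of equal rank are at distinct nonadjacent sites. Performing them by decreasing rank preserves the order of all interacting pairs, and produces a subsequence of $n$ sweeps. Applying [11] and enlarging the box gives
$$F_n(1)\le m^+(n/20)+2(e/4)^{n+1}.$$
Finally, (b) gives $\lambda_nm\le F_n(1)+Cn^6m^2$. Take $m=F_n(1)^{1/2}$. ∎

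**The order parameter.** Suppose the magnetization before a reshuffling tends to $m$ as $L\to\infty$. Afterwards, any fixed number of spins are asymptotically independent with mean $m$. After $n$ sweeps, all but $o(L^2)$ spins lie between local functions $f_r^\pm$, whose spatial averages have vanishing variance. By (2), the magnetization converges in probability to $F_n(m)$. By induction, it follows a composition of the maps $F_n$.

Looking backward in time, the numbers of sweeps between reshufflings are independent copies $\tau_1,\tau_2,\dots$ of a variable with $P(\tau=n)=p(1-p)^{n-1}$. Define
$$m_j=F_{\tau_1}\circ\cdots\circ F_{\tau_j}(1),\qquad m_\infty=\lim_{j\to\infty}m_j .$$
The sequence $m_j$ decreases. The earliest interval is cut short by the initial time. Since $F_n(1)$ decreases with $n$, this places the magnetization between two consecutive $m_j$. Its long-time law is therefore that of $m_\infty$.

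The event $\{m_\infty>0\}$ is a tail event. We call $T$ *ordered* when it has probability one, and let $T_C(p)$ be the supremum of the ordered temperatures. Finally, put
$$M(s)=E\,m_\infty^s,\qquad U=1-\frac{M(4)}{3M(2)^2},\qquad\Lambda=E\,\ell_\tau,\qquad V=\tfrac12E\,\ell_\tau^2 .$$
Here $U$ is Binder's cumulant and $\Lambda$ is the Lyapunov exponent of the state $m=0$. By Lemma 1, $\Lambda$ is a smooth function of $T$.

## 3 The results

Define
$$\zeta=\frac{1-2A^2-\sqrt{1-4A^2}}{2A^2},\qquad c=\frac{2A^2}{1-2A(A-b)-(A^2+b^2)\zeta},\qquad\Gamma=\frac{4A-1}{2b}-c .\tag{3}$$

**Theorem 1 (total reshuffling).** The function $\Gamma$ vanishes at exactly one temperature $T_1$, and
$$3.0370<T_1<3.0372 .$$
For $p=1$, the ordered temperatures are exactly $T<T_1$. As $T\uparrow T_1$,
$$m_\infty\sim a_1(T_1-T)^{1/2}.$$
At $T_1$, the magnetization after $k$ steps is asymptotic to $a_2k^{-1/2}$. Both constants are positive.

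**Theorem 2 (partial reshuffling).** Let $0<p<1$.

(i) We have $0<T_C(p)\le4/\ln3$. If $\Lambda>0$, then $T$ is ordered. For $T\ge T_O$ the converse also holds.

(ii) Either the transition is continuous, meaning that $m_\infty=0$ at $T_C$, or the magnetization jumps at $T_C$ and $T_C<T_O$. For $p\ge4/5$ we have $T_C>T_O$, so the transition is continuous.

(iii) If the transition is continuous, then $\Lambda(T_C)=0$, and a nearby $T$ is ordered exactly when $\Lambda>0$. As $T\to T_C$ through ordered temperatures,
$$M(s)\asymp\Lambda\ \text{ for every }s>0,\qquad 1-U\asymp1/\Lambda .\tag{4}$$
Moreover, $-\Lambda\ln m_\infty$ converges in law to an exponential variable of mean $V(T_C)>0$.

(iv) There is $p_1<1$ such that, for $p_1<p<1$ and every $s>0$, we have $M(s)\asymp T_C-T$ as $T\uparrow T_C$.

Here $\asymp$ means that the ratio stays between positive constants, which may depend on $s$. Since $\Lambda$ is smooth, a continuous transition always has $Em_\infty\le C(T_C-T)$. The exponents $1/8$, $0.31$ and $1/2$ are thus excluded for **every** $0<p<1$.

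## 4 Total reshuffling and the Galam scheme

We prove Theorem 1. Write $F=F_1(m)$, so that $m_\infty$ is the largest fixed point of $F_1$.

Group the sites into diagonals $z_1+z_2=d$. A new spin $v_i$ on diagonal $d$ has two new parents $u_i,u_{i+1}$ on diagonal $d-1$, and two old parents $w_i,w_{i+1}$ on diagonal $d+1$. The sequence $u$ depends only on old spins on diagonals up to $d$, so it is independent of $w$. By translation invariance, $u$ and $v$ have the same stationary law.

Let $c_k=\mathrm{Cov}(u_0,u_k)$. Averaging (1) gives
$$F=2(A-bm^2)F+2m\big[A-b(F^2+c_1)\big].$$
With $R=(4A-1)/(2b)$, this is equivalent to
$$(F-m)\big[1-2A+2bm(2m+F)\big]=2bm\,\big[R-2m^2-c_1\big].\tag{5}$$

**Correlations created by one sweep.** Given $u$, the mean of $v_i$ is
$$g_i=(A-bm^2)(u_i+u_{i+1})-2bm\,u_iu_{i+1}+2Am .$$
The spins $v_0$ and $v_k$ share an old parent only when $k=1$. Its coefficient in $\Phi$, averaged over the other old parent, is
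$$h_i=A-bu_iu_{i+1}-bm(u_i+u_{i+1})\in[\gamma_-,\gamma_+].$$
Therefore, for $k\ge1$,
$$c_k=\mathrm{Cov}(g_0,g_k)+\delta_{k1}(1-m^2)E\,h_0h_1 .\tag{6}$$
At $m=0$ these equations close:
$$c_1=2A^2+2A(A-b)c_1+(A^2+b^2)c_2,\qquad c_k=A^2(c_{k-1}+2c_k+c_{k+1})\quad(k\ge2).\tag{7}$$
The linear part of (7) has norm at most $4A^2\le9/16$ on bounded sequences. The unique bounded solution is $c_k=c\,\zeta^{k-1}$, with $c$ and $\zeta$ given by (3). Equation (5) now yields
$$\lambda_1=\frac{2(A-bc)}{1-2A}=1+\frac{2b\,\Gamma}{1-2A}.\tag{8}$$

Setting $c=0$ would give the condition $4A=1$, or $x^3-x^2+2x-1=0$, whose root is $T\approx3.09$. This is the Galam value. The discrepancy in [1] comes from the correlation between the two neighbors already updated during the sweep.

**The zero of $\Gamma$.** We have
$$R=2(1-x^{-1}+2x^{-2}-x^{-3}),\qquad R'=2(1-x)(3-x)/x^4 .$$
For $x\ge0.6$ we have $R\ge14/27>1/2$, whereas for all $x$
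$$c\le\frac{2A^2}{1-3A^2}\le\frac{18}{37}<\frac12 .$$
So $\Gamma>0$ for $x\ge0.6$.

For $x\le0.6$ we have $A\le0.261$, $b\le0.04$, $0\le A'\le\frac12$ and $0\le b'\le\frac14$. Differentiating (7) and using $|c_k|\le1$ gives
$$|c'|\le\frac{10AA'+2A'b+2Ab'+2bb'}{1-4A^2}<2.1 .$$
Since $R'>14.8$ in this range, $\Gamma'>12$. Also $\Gamma\to-\infty$ as $x\to0$. Thus $\Gamma$ has a single zero $x_1$, and it is simple.

At $x_0=1/\sqrt3$ we find
$$R=14-8\sqrt3,\qquad c=\frac{98}{684-50\zeta},\qquad\zeta=\frac{335-\sqrt{109824}}{49}.$$
Hence $-0.000456<\Gamma(x_0)<-0.000455$. On $[x_0,0.6]$ we have $12<\Gamma'<21$, so
$$2.1\times10^{-5}<x_1-x_0<3.8\times10^{-5}.$$
Now $T(x_0)=4/\ln(2+\sqrt3)=3.03730\ldots$, and $dT/dx\in(-7,-6.9)$ between $x_0$ and $x_1$. This gives the stated enclosure of $T_1$.

**Positive fixed points.** If $\Gamma>0$, then $\lambda_1>1$ and a positive fixed point exists. Suppose now that $x\le0.6$ and $F=m>0$. We compare (6) with (7).

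The functions $u_i+u_j+u_k\pm u_iu_ju_k$ are odd and nondecreasing, so their means are nonnegative for $m\ge0$. Hence $|Eu_iu_ju_k|\le3m$ and $|\mathrm{Cov}(u_i,u_ju_k)|\le4m$, even when indices coincide. It follows that
$$\big|\mathrm{Cov}(g_0,g_k)-A^2(c_{k-1}+2c_k+c_{k+1})\big|\le(8Ab+32Ab+4b^2)m^2 .$$
The three terms come from the linear–linear, linear–quadratic and quadratic–quadratic parts of $g$.

For $k=1$ there are further errors. In units of $m^2$ they are at most:

- $A^2$, from $c_0=1-m^2$;
- $(A+b)^2$, from the factor $1-m^2$ in (6);
- $2Ab$, from $Eu_iu_j=c_{|i-j|}+m^2$;
- $4Ab+16b^2$, from the terms of $h_0h_1$ that contain $m$.

So the $c_k$ satisfy (7) up to an error of at most $(2A^2+48Ab+21b^2)m^2<0.68m^2$. Since $1-4A^2>0.72$, we obtain $|c_1-c|\le m^2$. Then (5) gives
$$m^2\le\Gamma\le3m^2 .\tag{9}$$
In particular, there is no positive fixed point when $\Gamma\le0$.

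The covariance $c_1$ is even in $m$, and it is smooth by the proof of Lemma 1(b). Write $c_1=c+m^2\omega(m,x)$ with $\omega$ continuous. By (9), the positive fixed points tend to zero as $x\downarrow x_1$, so $|\omega(0,x_1)|\le1$. Equation (5) gives $m_\infty^2=\Gamma/(2+\omega)$, which is the square-root law.

At $T_1$, equation (5) reads $F=m-\alpha m^3+o(m^3)$ with $\alpha>0$. The iterates are therefore asymptotic to $(2\alpha k)^{-1/2}$. ∎

## 5 Partial reshuffling

We prove Theorem 2. Note first that $V>0$ at every temperature. Indeed, $\ell_1\ne0$ unless $T=T_1$, and there $\ell_n\to-\infty$ by Lemma 1(c).

**Step 1: a drift expansion.** For $0<m\le1$ write
$$G_n(m)=\ln\frac{F_n(m)}m=\ell_n+\eta_n(m).$$
Lemma 1 gives $|G_n|+|\ell_n|\le Cn$ and $|\eta_n(m)|\le e^{Cn}m$. Interpolating, for $0<\kappa<\frac12$,
$$|\eta_n(m)|\le Cn\,e^{2C\kappa n}m^{2\kappa}.$$
Fix $\kappa$ so small that the geometric tail of $\tau$ absorbs all exponential factors below.

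Let $Q_s(y)=(e^{sy}-1-sy)/s^2$, so that $|Q_s'(y)|\le|y|e^{|sy|}$. Uniformly for $0<|s|\le\kappa$,
$$E\,e^{sG_\tau(m)}-1=s\big[\Lambda+\bar\eta(m)\big]+s^2\big[V_s+O(m^{2\kappa})\big].\tag{10}$$
Here $\bar\eta(m)=E\eta_\tau(m)=O(m^{2\kappa})$ and $V_s=EQ_s(\ell_\tau)=V+O(|s|)$.

If $\Lambda>0$, choose $s<0$ with $s\Lambda+s^2V_s<0$. Then (10) gives $EF_\tau(m)^s\le\theta m^s+C$ with $\theta<1$. Hence $Em_j^s$ stays bounded, and $T$ is ordered.

At an ordered temperature, $F_\tau(m_\infty)$ has the same law as $m_\infty$ for an independent $\tau$. If $W$ is Lipschitz in $\ln m$, its increment is $O(\tau)$. Truncation and dominated convergence then give
$$E\big[W(F_\tau(m_\infty))-W(m_\infty)\big]=0.\tag{11}$$

**Step 2: order with $\Lambda\le0$ requires $T<T_O$.** Suppose that $T$ is ordered and $\Lambda\le0$. Fix $0<s<\kappa$ with $V_s>0$, and let $\varphi(m)=m^s-\ln m$, a decreasing function. By (10), its mean increment from $m$ is
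$$-\Lambda(1-sm^s)+s^2V_sm^s+O(m^{2\kappa}).$$
This is positive for all $m$ below some $a>0$.

The function $W=\max\{\varphi,\varphi(a)\}$ therefore has nonnegative mean increment everywhere, and positive mean increment for $m<a$. By (11), $m_\infty\ge a$ almost surely. Since $m_\infty\le F_{\tau_1}(1)$ and $\tau_1$ takes every value, $F_n(1)\ge a$ for all $n$. Lemma 1(c) forces $T<T_O$.

This proves the criterion in (i). For $T>4/\ln3$ we have $\rho_+<1$ and $m_\infty=0$, which bounds $T_C$.

If $T_C$ is itself ordered, then $\Lambda(T_C)\le0$, since otherwise slightly higher temperatures would be ordered. In that case $T_C<T_O$, and the magnetization jumps from at least $a$ to zero. This is the alternative in (ii).

**Step 3: the range $p\ge4/5$.** At $T_O$ we have $A=5x/12$, $b=x/12$ and $c\le50/213<1/4$. Therefore
$$\lambda_1=\frac{5-c}{6\sqrt2-5}>1.36,\qquad\rho_-^{-1}=3\sqrt2-1<3.25<1.36^4 .$$
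By Lemma 1(a),
$$\Lambda(T_O)\ge\ell_1+\frac{1-p}{p}\ln\rho_->0\qquad\text{for }p\ge4/5 .$$
Continuity of $\Lambda$ gives $T_C>T_O$, which completes (ii).

**Step 4: critical behavior.** Let $T$ be ordered. Taking $W=\ln m$ in (11) gives
$$\Lambda=-E\,\bar\eta(m_\infty)\le CM(\kappa).\tag{12}$$
Next take $W=m^s$, and use (10), (12) and
$$|(m^s-1)\bar\eta(m)|\le Cs|\ln m|\,m^{2\kappa}\le C's\,m^\kappa .$$
For $0<s\le\kappa$ this gives
$$\big|(\Lambda+sV_s)M(s)-\Lambda\big|\le C_1s\,M(\kappa).\tag{13}$$

Assume now that $m_\infty=0$ at $T_C$. Write $m_\infty=F_{\tau_1}\circ\cdots\circ F_{\tau_j}(m')$, where $m'$ is a copy of $m_\infty$ independent of $\tau_1,\dots,\tau_j$. We have both $m_\infty\le m_j$ and $m_\infty\le e^{C(\tau_1+\dots+\tau_j)}m'$. Hence
$$M(\kappa)\le M(s)\,E\big[m_j^{\kappa-s}e^{Cs(\tau_1+\dots+\tau_j)}\big].$$
As $(s,T)\to(0,T_C)$, the last expectation tends to the value of $Em_j^\kappa$ at $T_C$. That value is arbitrarily small for large $j$.

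Consequently $C_1M(\kappa)\le\frac12V_sM(s)$ for all small $s$ and all ordered $T$ near $T_C$. Inserting this in (13),
$$\Lambda\,[1-M(s)]\ge\tfrac12sV_sM(s)>0 .$$
So $\Lambda>0$ and $M(s)\le C_s\Lambda$. The upper bound extends to all $s>0$ because $M$ decreases.

By (12), $M(s)\ge\Lambda/C$ for $s\le\kappa$. For $s>\kappa$, Hölder's inequality gives $M(\kappa)\le M(\kappa/2)^tM(s)^{1-t}$ for some $t\in(0,1)$. The lower bound therefore extends as well, and (4) follows.

Since $T_C$ is a limit of ordered temperatures but is not ordered, $\Lambda(T_C)=0$. Finally, put $s=y\Lambda$ in (13), with $y>0$ fixed, and divide by $\Lambda$. As $M(\kappa)\to0$,
$$E\,e^{y\Lambda\ln m_\infty}\longrightarrow\frac1{1+yV(T_C)} .$$
This is the Laplace transform of the stated exponential law, so (iii) is proved.

By Lemma 1(b), $\Lambda\to\ell_1$ in $C^1[T_O,4]$ as $p\to1$. By (8), $\ell_1$ has a single zero in this interval, and it is simple. The same then holds for $\Lambda$ when $p$ is close to 1. By (i) this zero is $T_C$, and (iv) follows from (4).

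**Step 5: order at low temperature for every $p$.** It remains to prove $T_C>0$. Take $m=0$, $K\ge1$ and $\epsilon=1-\tanh4K\le2e^{-8K}$. In this step the constants do not depend on $K$.

The majority of three spins is $(s_1+s_2+s_3-s_1s_2s_3)/2$. Rule (1) is therefore a mixture of three kinds of rule:

- copy a given parent, with probability $A-3b$ for each parent;
- take the majority of a given triple, with probability $2b$ for each triple;
- toss a fair coin, with probability $\epsilon$.

Let $\sigma^\pm$ be the fields obtained by setting all coins to $\pm1$. Their local means are $\Phi\pm\epsilon$, and (2) applies to all these constructions. Put $\mu_n=E\sigma^+(z,n)$. In any monotone coupling, $\mu_n$ is the probability that $\sigma^+$ and $\sigma^-$ disagree at $(z,n)$.

Given the choice of rules, $\sigma(z,n)$ is an odd increasing function of the initial spins and the coins. Its conditional variance is thus 1. Apply the Efron–Stein inequality [14], treating all the coins as one variable. By Russo's formula and Fatou's lemma, the initial spins contribute at most $\lambda_n$ on average. The coins contribute at most $2\mu_n$. Hence
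$$\lambda_n\ge1-2\mu_n .\tag{14}$$

To bound $\mu_n$, couple $\sigma^\pm$ through the variables $\xi_v$ and common initial spins. Let $\chi=\pm1$ when all four parents equal $\pm1$, and $\chi=0$ otherwise. Then $\Phi=\frac x2\sum s_i-8b\chi$. Call a node *blocked* if $\chi^+\ne\chi^-$ there, and let $q_n$ be the probability of this at level $n$. By symmetry $E\chi^+\ge q_n/2$. Averaging the update rule gives
$$\mu_n\le\epsilon+x(\mu_n+\mu_{n-1})-4bq_n,\qquad\text{so}\qquad4bq_n\le\epsilon+\mu_{n-1}.\tag{15}$$

We claim that $q_n\ge e^{-Cn^2}\mu_n$. Consider the path $v_j=(j\mathbf e_1,n)$ for $0\le j\le r=n+2$. Let $S$ consist of the three parents of $v_r$ other than $v_{r-1}$, together with their ancestors through level-lowering steps. The set $S$ has $O(n^2)$ nodes, avoids the path, and lies above $v_0$ in height.

Require the initial spins in $S$ to be $+1$, and $\xi_v\le0$ on the rest of $S$. This has probability $2^{-|S|}$ and forces $\sigma^+=+1$ on $S$.

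Now reveal the variables in order of height. The fields disagree at $v_0$ with probability $\mu_n$. If they disagree at $v_{j-1}$ and $v_j$ is not blocked, the two parent sums at $v_j$ are distinct elements of $\{-2,0,2\}$. The fields then disagree at $v_j$ with conditional probability at least $x/2$. If the disagreement reaches $v_{r-1}$ and the requirement on $S$ holds, then $v_r$ is blocked. A union bound gives
$$r\,q_n\ge\mu_n2^{-|S|}(x/2)^r,$$
which proves the claim.

Since $\mu_0=0$, the claim and (15) give $\mu_n\le\epsilon\,e^{Cn^3}$. By (14), $\lambda_n\ge1-4e^{-7K}$ for $n\le n_K=(K/C)^{1/3}$. For larger $n$ we use $\rho_-\ge e^{-4K}$. Thus, for large $K$,
$$\Lambda\ge p\,\ell_1+\ln(1-4e^{-7K})-4K\,E[\tau;\,\tau>n_K].$$
The last two terms vanish as $K\to\infty$. By (8) and $c<\frac12$, we have $\liminf\lambda_1\ge5/2$. So $\Lambda>0$ at all sufficiently low temperatures. ∎

## 6 Discussion

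Total reshuffling is not a factorization approximation, since correlations built during one sweep move the Curie point from $3.09$ to $3.037$. Its exponent is nevertheless the classical one, contrary to the conclusion of [1]. A fit to a slightly low Curie temperature may have contributed to the value $0.31$. An exact square-root law plotted against $3.03-T$ has logarithmic slope $\frac12(3.03-T)/(T_1-T)$, which is below $\frac12$.

Partial reshuffling does change the universality class, and there is no crossover from Ising to mean-field behavior at an intermediate $p$. The value $\beta=1/8$ is lost as soon as $p>0$, and $\beta=1/2$ occurs only at $p=1$. At a continuous transition with $0<p<1$, the typical magnetization is of order $e^{-\mathrm{const}/\Lambda}$, and its moments are carried by rare bursts. Binder's cumulant then tends to $-\infty$ on the ordered side, instead of staying at $2/3$.

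Three points remain open. The simulations of [1] place $T_C(p)$ above $T_O$, which would exclude the jump, but we have proved this only for $p\ge4/5$. We have shown that the zero of $\Lambda$ is simple only for $p$ near 1; at the other continuous transitions we obtain (4), and hence $\beta\ge1$. Finally, our arguments use monotonicity and do not cover Metropolis dynamics.
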